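\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\USp}{\mathrm{USp}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\sym}{\mathrm S_3}
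\newcommand{\cyc}[1]{\mathrm C_{#1}}

\begin{document}

\title{Sato--Tate distributions of twists of\\ Fermat and Klein curves of higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\geq5$ and every number field $k$, we classify the Sato--Tate groups and the Sato--Tate distributions of the $k$-twists of the Fermat curve of degree $p$, and we count them in closed form. Among the twists of this curve, the distribution determines the group if and only if neither $4$ nor $9$ divides $p-1$. For all but finitely many $p$, the distribution is determined by the distributions of the individual coefficients of the Euler factors, which is false in degree $4$. We also treat the Klein curves of prime exponent and, over sufficiently large number fields, the Fermat curves of every degree prime to $6$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: introduction}

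Let $C$ be a smooth projective curve of genus $g$ over a number field $k$. Fix a prime $\ell$ and an embedding $\Q_\ell\hookrightarrow\C$, and consider the Zariski closure of the image of $G_k$ acting on $V_\ell(\Jac(C))\otimes\C$. The \emph{Sato--Tate group} $\ST(C)\subseteq\USp(2g)$ of Serre \cite{Ser12} is a maximal compact subgroup of the intersection of this closure with $\Sp_{2g}(\C)$. We regard it up to conjugacy in $\GL_{2g}(\C)$. For $x\in\ST(C)$, write
$$
\det(1-xZ)=\sum_{j=0}^{2g}a_j(x)Z^j.
$$
In the terminology of \cite{FLS18}, the image of the Haar measure under $(a_1,\dots,a_g)$ is the \emph{joint coefficient measure} of $C$, and the list of its images under $a_1,\dots,a_g$ separately is formed by the \emph{independent coefficient measures}. All the Jacobians in this article have potential complex multiplication, so by \cite{Joh17} these measures are the limiting distributions of the normalized Euler factors and of their coefficients. For two curves of genus $g$ one has
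\begin{equation}\label{equation: implications}
\text{same Sato--Tate group}\ \Rightarrow\ \text{same joint measure}\ \Rightarrow\ \text{same independent measures}.
\end{equation}

Fit\'e, Lorenzo Garc\'ia, and Sutherland \cite[Thm.~1]{FLS18} counted these three objects for the twists of the Fermat quartic over all number fields, and found $54$, $54$, and $48$. For the Klein quartic they found $23$, $23$, and $22$. Thus in degree $4$ the first implication of \eqref{equation: implications} can be reversed and the second cannot. Fit\'e, Kedlaya, and Sutherland \cite{FKS25} have since given a classification for all abelian threefolds, which includes one pair of distinct groups with the same joint measure. In unbounded genus, Fit\'e, Gonz\'alez, and Lario \cite{FGL16} computed the Sato--Tate groups of the nondegenerate quotients of the Fermat curves of prime degree, and Gallese, Goodson, and Lombardo \cite{GGL} described those of the curves $y^2=x^m+1$. Neither work classifies the groups of the twists of these curves.
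\smallskip

\textbf{Main result.} We extend \cite[Thm.~1]{FLS18} from the quartic to the Fermat curves
$$
F_n\colon x^n+y^n+z^n=0
$$
of every prime degree $n\geq 5$, and we do so over each number field separately.

\begin{maintheorem}\label{theorem: main}
Let $p\geq5$ be a prime. Put $b=(p+77)/6$ if $p\equiv1\pmod 3$, and $b=(p+67)/6$ otherwise. Let $k$ be a number field, let $d=[k(\zeta_p):k]$, and let $\varepsilon_r$ be $1$ if $r\mid d$ and $0$ otherwise.
\begin{enumerate}
\item[(i)] The number of Sato--Tate groups of $k$-twists of $F_p$ is
$$
b+4\varepsilon_2+4\varepsilon_3-\varepsilon_9,
$$
except when $(p,d)=(5,4)$, in which case it is $15$.
\item[(ii)] The number of joint coefficient measures of $k$-twists of $F_p$ is
$$
b+4\varepsilon_2+4\varepsilon_3-2\varepsilon_4-4\varepsilon_9.
$$
\item[(iii)] These sets of groups and measures depend only on $p$ and $d$, and they are disjoint for distinct $d$. The totals over all number fields are therefore the sums of {\rm (i)} and {\rm (ii)} over the divisors $d$ of $p-1$.
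\item[(iv)] There is an absolute constant $p_0$ such that, if $p\leq11$ or $p\geq p_0$, any two twists of $F_p$ with the same independent coefficient measures have the same joint coefficient measure.
\end{enumerate}
\end{maintheorem}

The groups are described explicitly in \S\ref{section: twists}, and the first values of these counts appear in Table~\ref{table: totals}. The theorem shows that the first implication of \eqref{equation: implications} can be reversed among the twists of $F_p$ if and only if $p\not\equiv1\pmod4$ and $p\not\equiv1\pmod9$. When it cannot, there are counterexamples over $\Q$; see Example~\ref{example: quintics}. The second implication, unlike in degree $4$, can be reversed for all but finitely many $p$.

For a prime $p\equiv1\pmod3$, let $K_p$ be the quotient of $F_p$ by a group of diagonal automorphisms of order $p$ that is normalized by the cyclic permutations of the coordinates. We call it the \emph{Klein curve of exponent $p$}. If $p=m^2-3m+3$, the map $[x:y:z]\mapsto[x^{m-1}z:y^{m-1}x:z^{m-1}y]$ identifies it with the plane curve $x^{m-1}y+y^{m-1}z+z^{m-1}x=0$. In particular $K_7$ is the Klein quartic.

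\begin{maintheorem}\label{theorem: Klein}
Let $p\equiv1\pmod 3$ be a prime, with $p>7$. The twists of $K_p$ over number fields have exactly $2\sigma_0(p-1)$ Sato--Tate groups. These are distinguished by the distribution of $a_1$, so they give rise to the same number of joint and of independent coefficient measures.
\end{maintheorem}

For composite degrees we prove the following. Let $k_n$ be the smallest number field over which the Sato--Tate group of $F_n$ becomes connected.

\begin{maintheorem}\label{theorem: composite}
Let $n\geq5$ be prime to $6$. Let $c_1(n)$ be the number of subgroups of $(\Z/n\Z)^2$, and let $c_3(n)$ be the number of ideals of $\Z[\zeta_3]$ dividing $n$.
\begin{enumerate}
\item[(i)] For every number field $k\supseteq k_n$, the $k$-twists of $F_n$ have exactly
$$
\tfrac16\bigl(c_1(n)+5c_3(n)+9\sigma_0(n)^2+9\sigma_0(n)\bigr)
$$
Sato--Tate groups, and these have distinct joint coefficient measures.
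\item[(ii)] If $n$ has a prime factor $p\equiv1\pmod4$, then over some number field there are two twists of $F_n$ with the same joint coefficient measure whose Sato--Tate groups are not isomorphic.
\end{enumerate}
\end{maintheorem}

Three cases are not settled here. We do not know whether Theorem~\ref{theorem: main}(iv) holds for $13\leq p<p_0$ (the constant $p_0$ is effective, but we have not computed it). For composite $n$ we do not count the groups over fields that do not contain $k_n$. Finally, we do not treat degrees divisible by $2$ or $3$.
\smallskip

\textbf{Overview of the paper.} In \S\ref{section: torus} we study the identity component $T$ of $\ST(F_n)$ and its translates by diagonal automorphisms. The hardest step is Proposition~\ref{proposition: fifth}, which recovers such a translate from the distribution of the single coefficient $a_5$. The moments of $a_5$ are constant terms of powers of a Laurent polynomial. We reduce them modulo auxiliary primes, as in the work on Dwork congruences of \cite{SvS15} and \cite{MV16}, and expand at the vertices of the Newton polytope, as in \cite{BV21}. The Chebotarev density theorem then gives the vertex coefficients up to fifth powers, and this turns out to be enough.

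In \S\ref{section: twists} we use the twisting Sato--Tate group of Fit\'e and Sutherland \cite{FS14} to reduce to subgroups of a finite group, as is done in \cite{FLS18}. The comparison of these subgroups, which in degree $4$ is a machine computation, is carried out uniformly in $p$ in \S\ref{section: measures} and \S\ref{section: groups}. Theorems~\ref{theorem: Klein} and~\ref{theorem: composite} are proved in \S\ref{section: Klein} and \S\ref{section: composite}.
\smallskip

\textbf{Notation.} We write $G_k=\Gal(\Qbar/k)$, $\zeta_n=e^{2\pi i/n}$, and $\sigma_0(n)$ for the number of positive divisors of $n$. A \emph{$k$-twist} of a curve is a curve over $k$ that is isomorphic to it over $\Qbar$; a \emph{twist} is a $k$-twist for some number field $k$. The cyclic group of order $r$ is $\cyc r$, and $\tau=(1\,2)\in\sym$. Compact groups and their cosets carry their invariant probability measures.

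\section{The Sato--Tate torus of a Fermat curve}\label{section: torus}

\subsection{Weights}\label{section: weights}

Let $n\geq5$ be prime to $6$, let $\zeta=\zeta_n$, and put
$$
N=\{\nu\in(\Z/n\Z)^3:\nu_1+\nu_2+\nu_3=0\},\qquad A=\{\alpha\in N:\alpha_1,\alpha_2,\alpha_3\neq0\},\qquad U=(\Z/n\Z)^\times.
$$
Let $\nu\in N$ act on $F_n$ by $[x:y:z]\mapsto[\zeta^{\nu_1}x:\zeta^{\nu_2}y:\zeta^{\nu_3}z]$. The geometric automorphism group of $F_n$ is $\Gamma=N\rtimes\sym$ \cite{Tze95}. It acts faithfully on
$$
V=V_\ell(\Jac(F_n))\otimes\C=\bigoplus_{\alpha\in A}V_\alpha,
$$
where $V_\alpha$ is the line on which $\nu$ acts by $\zeta^{\alpha\cdot\nu}$. The symplectic form pairs $V_\alpha$ with $V_{-\alpha}$, and $\sigma\in\sym$ sends $V_\alpha$ to $V_{\sigma\alpha}$. An element of $G_\Q$ with image $u\in U=\Gal(\Q(\zeta)/\Q)$ commutes with $\sym$, conjugates $\nu$ to $u\nu$, and sends $V_\alpha$ to $V_{u^{-1}\alpha}$.

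For nonzero $a\in\Z/n\Z$, define an odd function on $U$ by $e_a(u)=\{ua/n\}-\frac12$, where the braces denote the fractional part. Then $e_{-a}=-e_a$. For $\alpha\in A$ put
$$
\chi_\alpha=e_{\alpha_1}+e_{\alpha_2}+e_{\alpha_3},
$$
a function with values $\pm\frac12$. We call the $\chi_\alpha$ the \emph{weights} and write $X$ for their $\Z$-span. Koblitz and Rohrlich \cite{KR78} proved that, for $n$ prime to $6$, one has $\chi_\alpha=\chi_\beta$ only if $\beta$ is a permutation of $\alpha$. Thus the space $V_\chi=\bigoplus_{\chi_\alpha=\chi}V_\alpha$ has dimension $3$ if $\chi$ is one of the weights
$$
h_a=\chi_{(a,a,-2a)}=2e_a-e_{2a},
$$
and dimension $6$ otherwise. In the second case we call $\chi$ \emph{regular}.

\begin{lemma}\label{lemma: torus}
Let $D$ be the identity component of the Zariski closure of the image of $G_\Q$ in $\GL(V)$. Then $D$ contains the scalars, and $D\cap\Sp(V)$ is a torus with character group $X$, which acts on $V_\alpha$ through $\chi_\alpha$. If $n$ is prime, then $k_n=\Q(\zeta)$.
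\end{lemma}

\begin{proof}
By \cite{Wei52}, the Frobenius at a degree one prime $\mathfrak q\nmid n\ell$ of $\Q(\zeta)$ acts on $V_\alpha$ by a Jacobi sum $j_\alpha(\mathfrak q)$. All its complex absolute values are $N(\mathfrak q)^{1/2}$. By Stickelberger's theorem it generates the ideal $\prod_{u\in U}\mathfrak q_u^{\chi_\alpha(u)+1/2}$, for a labeling $\mathfrak q_u$ of the conjugates of $\mathfrak q$ that does not depend on $\alpha$. Hence $\prod j_\alpha^{m_\alpha}$ has finite order if and only if $\sum m_\alpha(\chi_\alpha+\frac12)=0$; note that this forces $\sum m_\alpha=0$. So $D$ is a torus containing the scalars, and its character group is spanned by the integer-valued functions $\chi_\alpha+\frac12$. The similitude character is the constant function $1$, and taking odd parts identifies the quotient by $\Z\cdot1$ with $X$.

If $n$ is prime, then $j_\alpha(\mathfrak q)\equiv1\pmod{(1-\zeta)^2}$; see \cite[\S2.1]{BEW98}, where Jacobi sums have the opposite sign. The only root of unity in $\Q(\zeta)$ satisfying this congruence is $1$. So every product $\prod j_\alpha^{m_\alpha}$ of finite order is trivial, and $G_{\Q(\zeta)}$ maps into $D$. The other elements of $G_\Q$ do not act diagonally.
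\end{proof}

Let $T$ be the maximal compact subgroup of $D\cap\Sp(V)$. It contains $-1$ and commutes with $\Gamma$, and $\ST(F_n)/T=\Gal(k_n/\Q)$.

For the rest of \S\ref{section: torus}, let $n=p$ be prime. The functions $e_1,\dots,e_{(p-1)/2}$ are then linearly independent, because $B_{1,\psi}\neq0$ for every odd character $\psi$ modulo $p$. The homomorphism $e_a\mapsto a\in\F_p$ vanishes on $X$. We will often use that no two coordinates of an element of $A$ are opposite. If $p\equiv1\pmod3$, we fix $w\in U$ of order $3$.

Choose $\gamma\in\ST(F_p)$ above a generator of $U$. Then $\gamma^{(p-1)/2}$ exchanges the two lines of each symplectic plane $V_\alpha\oplus V_{-\alpha}$, so $\gamma^{p-1}=-1$. Thus $\ST(F_p)=T\langle\gamma\rangle$, and each $u\in U$ has a lift $\tilde u\in\langle\gamma\rangle$, unique up to sign.

The element $(\sigma,u)\in\sym\times U$ acts on $A$ by $\alpha\mapsto u^{-1}\sigma\alpha$. From the eigenvectors of $\sigma$ we see that the elements with a fixed point in $A$ are
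\begin{equation}\label{equation: fixed}
(1,1),\qquad(\sigma,1)\text{ with $\sigma$ of order $2$},\qquad(\sigma,w^{\pm1})\text{ with $\sigma$ of order $3$}.
\end{equation}
In particular, the stabilizer of a weight in $U$ has order $1$ or $3$. The action of $U$ on the $h_a$ is free.

\begin{lemma}\label{lemma: rigidity}
If $p\geq13$, every automorphism $\theta$ of $X$ that permutes the weights and preserves their multiplicities is induced by an element of $U$.
\end{lemma}

\begin{proof}
Declare $e_1,\dots,e_{(p-1)/2}$ to be orthonormal. The $h_a$ span the same real vector space, because $e_a\mapsto e_{2a}$ is orthogonal and so does not have the eigenvalue $2$. For a linear form $y$, put $y_a=y(e_a)$. Then
$$
\sum_{\alpha\in A}y(\chi_\alpha)^2=3(p-2)\sum_{a\neq0}y_a^2+6\sum_{a,a',a+a'\neq0}y_ay_{a'}=3p\sum_{a\neq0}y_a^2,
$$
so $\theta$ is orthogonal. Write $\theta(h_a)=h_{\pi(a)}$, where $\pi$ is an odd permutation of $\F_p^\times$. We have $(h_a,h_{a'})=-2$ exactly when $a'\in\{2a,a/2\}$, so $\pi(2a)\in\{2\pi(a),\pi(a)/2\}$.

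Let $r(a,a')$ be the number of regular weights $\chi$ with $(h_a,\chi)=-1$ and $(h_{a'},\chi)=2$. A weight counted by $r(2a,a)$ comes from a triple containing $a$ and $4a$, so $r(2a,a)\leq1$. On the other hand, $r(a,2a)$ counts the weight of $a\cdot(2,x,-2-x)$ for every $x\notin\{0,-2,-1,2,-4,1,-3,4,-6\}$, so $r(a,2a)\geq(p-9)/2\geq2$. As $\pi$ preserves $r$, we get $\pi(2a)=2\pi(a)$ for all $a$.

It follows that $\theta$ agrees with $e_a\mapsto e_{\pi(a)}$ on all the $h_a$, and hence everywhere. Since $\theta(\chi_\alpha)\in X$, we obtain $\pi(\alpha_1)+\pi(\alpha_2)+\pi(\alpha_3)=0$ for all $\alpha\in A$. Thus $\pi$, extended by $\pi(0)=0$, is additive.
\end{proof}

\subsection{The first coefficient}

The group $\sym$ permutes the $p+1$ lines of $N$. The lines
$$
L_+=\F_p(1,1,-2),\qquad L_-=\F_p(1,-1,0),\qquad L_w=\F_p(1,w,w^2)
$$
have stabilizers $\langle\tau\rangle$, $\langle\tau\rangle$, and $\cyc3$; the last line exists only if $p\equiv1\pmod 3$. A line outside their orbits has trivial stabilizer, and we call it \emph{general}. There are $(p-5-2\delta)/6$ orbits of general lines, where $\delta=1$ if $p\equiv1\pmod3$ and $\delta=0$ otherwise.

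For $\nu\in N$, let $v_\chi=v_\chi(\nu)$ be the trace of $\nu$ on $V_\chi$. It is congruent to $3$ or $6$ modulo $1-\zeta$, so it is nonzero. The second moment of $a_1$ on $T\nu$ is $m(\nu)=\sum_\chi|v_\chi|^2$.

\begin{lemma}\label{lemma: second moment}
For $\nu\neq0$ we have
$$
m(\nu)=\begin{cases}
2p^2-11p+21&\text{if $\F_p\nu$ is in the orbit of $L_+$},\\
p^2-8p+21&\text{if $\F_p\nu$ is in the orbit of $L_-$},\\
p^2-6p+21&\text{otherwise}.
\end{cases}
$$
\end{lemma}

\begin{proof}
We have
$$
m(\nu)+\sum_{a\neq0}|v_{h_a}|^2=\sum_{\sigma\in\sym}\sum_{\alpha\in A}\zeta^{\alpha\cdot(\nu-\sigma\nu)},\qquad
\sum_{a\neq0}|v_{h_a}|^2=p\cdot\#\{(i,j):\nu_i=\nu_j\}-9.
$$
By inclusion and exclusion, $\sum_{\alpha\in A}\zeta^{\alpha\cdot\mu}$ is $(p-1)(p-2)$ if $\mu=0$, is $2-p$ if $\mu\neq0$ has two equal coordinates, and is $2$ otherwise. For a transposition $\sigma$, the vector $\nu-\sigma\nu$ is zero or has distinct coordinates. For a $3$-cycle it is nonzero, and it has two equal coordinates exactly when $\nu$ has a zero coordinate. The formulas follow.
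\end{proof}

\subsection{The fifth coefficient}\label{section: fifth}

Lemma~\ref{lemma: second moment} does not separate the general lines from one another. The next proposition does, and it is used only for Theorem~\ref{theorem: main}(iv).

\begin{proposition}\label{proposition: fifth}
There is a constant $p_0$ with the following property. Let $p\geq p_0$, and let $\nu,\nu'\in N$ each have distinct coordinates. If $a_5$ has the same distribution on $T\nu$ and on $T\nu'$, then $\nu'$ is a multiple of a permutation of $\nu$.
\end{proposition}

We need two lemmas. For $\alpha,\nu\in N$, let $B(\alpha,\nu)$ be the multiset $\{\sigma\alpha\cdot\nu:\sigma\in\sym\}$. Its sum is zero. Suppose that $\alpha$ and $\nu$ each have distinct coordinates. Then two permutations of opposite parity, which differ by a transposition, give different elements, so all multiplicities are at most $3$.

Let $s_2$ and $s_3$ be the elementary symmetric functions of degrees $2$ and $3$ on $N$, and for $\nu\neq0$ put $J(\nu)=[s_2(\nu)^3:s_3(\nu)^2]\in\mathbb P^1(\F_p)$. If $J(\nu)=J(\nu')$, then $s_i(\nu')=s_i(\lambda\nu)$ for $i=2,3$ and some $\lambda\in\overline\F_p^\times$, so $\nu'$ is a multiple of a permutation of $\nu$.

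\begin{lemma}\label{lemma: power sums}
For nonzero $\alpha,\nu\in N$, the multiset $B(\alpha,\nu)$ determines the unordered pair $\{J(\alpha),J(\nu)\}$.
\end{lemma}

\begin{proof}
Write $s_i=s_i(\alpha)$ and $s_i'=s_i(\nu)$. The power sums of $B(\alpha,\nu)$ of degrees $2$, $3$, and $6$ are
$$
12s_2s_2',\qquad81s_3s_3',\qquad132(s_2s_2')^3+162(s_2^3s_3'^2+s_3^2s_2'^3)+2187(s_3s_3')^2.
$$
Indeed, over $\Q$ the shape of these polynomials is forced by symmetry, and the constants are found by evaluating at $(1,-1,0)$ and $(1,1,-2)$. Since $p\geq5$, the multiset determines the binary form $(s_2^3x+s_3^2y)(s_2'^3x+s_3'^2y)$.
\end{proof}

We will use Dirichlet's box principle in the following form. Given $r$ and $\eta>0$, if $p$ is large enough, then any $r$ elements of $\F_p$ have representatives in $(-\eta p,\eta p)$ after multiplication by a common element of $U$. The next proof starts from a Frobenius congruence of the kind used in \cite{AD00}.

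\begin{lemma}\label{lemma: fifth powers}
Let $B$ and $B'$ be multisets of six elements of $\F_p$, with sum zero and multiplicities at most $3$. Put $\beta=\sum_{i\in B}\zeta^i$ and $\beta'=\sum_{i\in B'}\zeta^i$. If $p$ is large enough and $\beta/\beta'$ is a fifth power in $\Q(\zeta)$, then $B=B'$.
\end{lemma}

\begin{proof}
After applying an automorphism of $\Q(\zeta)$, we may represent all twelve elements by integers in $(-p/24,p/24)$. Write $\beta=P(\zeta)$ and $\beta'=P'(\zeta)$, where $P$ and $P'$ are the Laurent polynomials with these exponents, and put
$$
\Delta(x)=P(x)^5P'(x^5)-P'(x)^5P(x^5).
$$
Let $\beta/\beta'=y^5$, and let $\psi$ be the automorphism $\zeta\mapsto\zeta^5$. Locally at a prime above $5$ at which $y$ is integral, we have $y^5\equiv\psi(y)\pmod5$, and therefore
$$
\Delta(\zeta)=\beta'^5\psi(\beta')\bigl(y^{25}-\psi(y)^5\bigr)\equiv0\pmod{25}.
$$
At the other primes above $5$ we exchange $\beta$ and $\beta'$. Thus $\Delta(\zeta)\in25\Z[\zeta]$. The exponents of $\Delta$ lie among $p-1$ consecutive integers, and the corresponding powers of $\zeta$ form a basis of $\Z[\zeta]$. Hence $25$ divides every coefficient of $\Delta$.

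Multiplying $P$ or $P'$ by a power of $x$ multiplies $\Delta$ by a power of $x$. So we may normalize $P$ and $P'$ to be polynomials with constant terms $c,c'\in\{1,2,3\}$. The constant term of $\Delta$ gives $c^4\equiv c'^4\pmod{25}$, whence $c=c'$. If $P\neq P'$, let $ex^r$ be the lowest term of $P-P'$, so that $r\geq1$ and $1\leq|e|\leq3$. Then
$$
\Delta=(P^5-P'^5)\,P'(x^5)-P'^5\,\bigl(P(x^5)-P'(x^5)\bigr)
$$
has lowest term $5ec^5x^r$, which is not divisible by $25$. So $P=P'$, and $B'$ is a translate of $B$. Both have sum zero, so they are equal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: fifth}]
Write $z^\mu$ for the character of $T$ given by $\mu\in X$, and $[\mu]P$ for the coefficient of $z^\mu$ in a Laurent polynomial $P$. The function $t\mapsto-a_5(t\nu)$ is
$$
f=\sum_{I\subseteq A,\ |I|=5}\ \prod_{\alpha\in I}\zeta^{\alpha\cdot\nu}z^{\chi_\alpha},
$$
and its moments are the numbers $[0]f^j$. For a regular weight $\chi$, let $E_i=E_i(\chi)$ be the $i$th elementary symmetric function of the eigenvalues of $\nu$ on $V_\chi$. Then $E_6=1$ and $E_5=v_{-\chi}\neq0$. Write $f=E_5z^{5\chi}(1+Y_\chi)$, and define elements of $\Q(\zeta)$ by
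$$
R_\chi=\sum_{i=1}^6\binom{2/5}{i}\,[-2\chi]Y_\chi^i,\qquad\kappa_\chi=R_\chi\cdot[-\chi]f.
$$

\emph{Step 1: a congruence.} Let $q$ be a prime with $q\equiv1\pmod p$ and $q\equiv3\pmod5$, and put $j=(q+2)/5$. We claim that for all large $q$,
\begin{equation}\label{equation: congruence}
[0]f^{q+j}\equiv\sum_{\chi\text{ regular}}\kappa_\chi E_5(\chi)^j\pmod q.
\end{equation}
Since $f^q\equiv f(z^q)$, the left side is congruent to $\sum_{\mu\in X}[q\mu]f^j\cdot[-\mu]f$. Consider the $\ell^1$-norm in the basis $e_1,\dots,e_{(p-1)/2}$. The exponents of $f^j$ have norm at most $3(q+2)<4q$, so only those $\mu$ of norm at most $3$ contribute. As $e_a\mapsto a$ vanishes on $X$, such a $\mu$ is zero or a weight. The exponents of $f$ have odd norm, so $\mu=0$ does not contribute.

Let $\chi=\chi_\alpha$. Take the linear form with value $1$ on $e_{\alpha_1},e_{\alpha_2},e_{\alpha_3}$ and value $0$ on $e_a$ for $a\neq\pm\alpha_i$. An element of $A$ whose coordinates all lie in $\{\alpha_1,\alpha_2,\alpha_3\}$ is a permutation of $\alpha$. So the form equals $3$ on $\chi$ and is at most $2$ on every other weight. Therefore, when $q\chi$ is written as a sum of $q+2$ weights, at most six of them differ from $\chi$. If $\chi=h_a$, every term of $f$ involves at least two other weights, and so $[q\chi]f^j=0$. If $\chi$ is regular, every term of $Y_\chi$ involves at least one other weight, and so
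$$
[q\chi]f^j=E_5^j\sum_{i=1}^6\binom ji[-2\chi]Y_\chi^i\equiv E_5^jR_\chi\pmod q.
$$
This proves \eqref{equation: congruence}.

\emph{Step 2: the size of $\kappa_\chi$.} We claim that, in any complex embedding of $\Q(\zeta)$ in which $|E_5|\geq1$,
\begin{equation}\label{equation: estimates}
[-\chi]f=\frac{E_5}8\,p^4+O(p^3),\qquad R_\chi=\Bigl(\frac{E_3}{5E_5}-\frac{3E_4^2}{25E_5^2}\Bigr)p^2+O(p),
\end{equation}
with absolute implied constants.

Suppose that the weights of $r\leq6$ elements of $A$ add up to $i\chi_\alpha$, with $i\geq0$. Among their $3r$ coordinates we can then mark $3i$, each equal to a coordinate of $\alpha$, and match the others in opposite pairs. The pairs are the edges of a multigraph on $r$ vertices, which has no loops. There are $O(1)$ choices for the marked coordinates, their values, and the matching. Once these are fixed, the remaining coordinates satisfy a linear system whose homogeneous solutions form the cycle space of the graph. So there are at most $p^{b_1}$ solutions, where $b_1$ is the first Betti number.

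For $[-\chi]f$ there are five vertices, six edges, and three marked coordinates, so at most one vertex is isolated. Hence $b_1\leq4$, with equality only for an isolated vertex together with two triple edges. Up to $O(p^3)$ terms, the five weights are therefore distinct and of the form $-\chi,\pm\chi_1,\pm\chi_2$. These terms add up to $v_{-\chi}\cdot\frac12(m(\nu)/2)^2+O(p^2)$. Since $m(\nu)=p^2+O(p)$ by Lemma~\ref{lemma: second moment}, the first estimate follows.

A term of $R_\chi$ involves $r\leq6$ weights different from $\chi$, with sum $(r-2)\chi$. There are $O(1)$ terms with $r=1$. For $r\geq2$ the graph has three edges, so $b_1\leq1$ unless they form a triple edge. In that case $r=2$, since a third vertex would have all its coordinates marked and would have weight $\chi$. So the terms with $r\neq2$ contribute $O(p)$. Those with $r=2$ contribute $(E_3/E_5)\,m(\nu)/2+O(1)$ to $[-2\chi]Y_\chi$ and $(E_4/E_5)^2m(\nu)+O(1)$ to $[-2\chi]Y_\chi^2$. As $\binom{2/5}2=-\frac3{25}$, the second estimate follows.

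\emph{Step 3: separation of the vertices.} For a multiset $B$, let $\kappa(B)$ be the sum of $\kappa_\chi$ over the regular weights $\chi=\chi_\alpha$ with $B(-\alpha,\nu)=B$. Define $\kappa'(B)$ in the same way from $\nu'$. All the weights in this sum have the same $E_i$, and $E_5=\beta_B:=\sum_{i\in B}\zeta^i$.

If the sum is not empty, then $\kappa(B)\neq0$ for $p$ large. Indeed, the box principle gives an embedding in which the $\zeta^i$ with $i\in B$ are as close to $1$ as we wish. Then $(E_3,E_4,E_5)$ is close to $(20,15,6)$, and by \eqref{equation: estimates} each $\kappa_\chi/p^6$ in the sum is close to $\frac34(\frac23-\frac34)=-\frac1{16}$.

Let $B$ range over the multisets that occur for $\nu$ or $\nu'$. The hypothesis and \eqref{equation: congruence} give
$$
\sum_B\bigl(\kappa(B)-\kappa'(B)\bigr)\beta_B^{(q+2)/5}\equiv0\pmod q
$$
for all large $q$ as in Step~1. Choose fifth roots $\rho_B$ of the $\beta_B$, let $M$ be the field they generate over $\Q(\zeta,\zeta_5)$, and choose $\theta\in\Gal(M/\Q(\zeta))$ with $\theta(\zeta_5)=\zeta_5^3$. By the Chebotarev density theorem, infinitely many primes of $M$ lie over degree one primes of $\Q(\zeta)$ and have Frobenius $\theta$. Their residue characteristics $q$ are as in Step~1, and modulo such a prime $\beta_B^{(q+2)/5}=\rho_B^{q+2}\equiv\theta(\rho_B)\rho_B^2$. Hence
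$$
\sum_B\bigl(\kappa(B)-\kappa'(B)\bigr)\,\theta(\rho_B)\rho_B^2=0.
$$
By Lemma~\ref{lemma: fifth powers}, the $\beta_B^3$ are distinct modulo fifth powers in $\Q(\zeta)$, and so also in its quartic extension $\Q(\zeta,\zeta_5)$. By Kummer theory, their fifth roots $\theta(\rho_B)\rho_B^2$ are linearly independent over the latter field. Thus $\kappa(B)=\kappa'(B)$, and every multiset that occurs for $\nu$ also occurs for $\nu'$.

Finally, choose $\alpha\in A$ with distinct coordinates and $J(\alpha)\neq J(\nu')$. We have shown that $B(\alpha,\nu)=B(\alpha',\nu')$ for some $\alpha'\in A$. Lemma~\ref{lemma: power sums} now gives $J(\nu')=J(\nu)$.
\end{proof}

\section{The Fermat and Klein curves}

\subsection{Twists}\label{section: twists}

For the moment, let $n\geq5$ be any integer prime to $6$. The group $\ST(F_n)$ normalizes $\Gamma$ and centralizes $\sym$. The centralizer of $\sym$ in $\Gamma$ is trivial, so $\Gamma\cap\ST(F_n)=1$. The \emph{twisting Sato--Tate group} $\Gamma\cdot\ST(F_n)$ therefore has identity component $T$ and component group
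$$
\Pi=N\rtimes\bigl(\sym\times\Gal(k_n/\Q)\bigr).
$$
For a subgroup $H\subseteq\Pi$, let $G_H$ be its inverse image in $\Gamma\cdot\ST(F_n)$. A cocycle $\xi\colon G_k\to\Gamma$ amounts to a homomorphism $\lambda\colon G_k\to\Pi$ lifting the restriction map to $\Gal(k_n/\Q)$. The following is the analog of \cite[Lem.~2.3]{FS14}.

\begin{proposition}\label{proposition: twists}
The $k$-twist of $F_n$ defined by $\lambda$ has Sato--Tate group $G_H$, where $H=\lambda(G_k)$. Conversely, let $H\subseteq\Pi$ have image $\Gal(kk_n/k)$ in $\Gal(k_n/\Q)$, and suppose that $H\to\Gal(kk_n/k)$ is a composite of split surjections with abelian kernels. Then $G_H$ is the Sato--Tate group of a $k$-twist of $F_n$.
\end{proposition}

\begin{proof}
The Galois representation of the twist is $\xi\cdot\varrho$, where $\varrho$ is that of $F_n$. The two agree on an open subgroup, so the Zariski closure of the image of $\xi\cdot\varrho$ is $G_HD$. Its intersection with $\Sp(V)$ is $G_H(D\cap\Sp(V))$, of which $G_H$ is a maximal compact subgroup. The converse follows by repeated use of Ikeda's theorem: over a number field, every finite split embedding problem with abelian kernel has a surjective solution \cite[\S16.4]{FJ08}.
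\end{proof}

From now until the end of \S\ref{section: Klein}, let $n=p$ be prime, so that $\Pi=N\rtimes(\sym\times U)$. By the Schur--Zassenhaus theorem, every subgroup of $\Pi$ is conjugate to one of the form
$$
H=L\rtimes Q,\qquad L\subseteq N,\quad Q\subseteq\sym\times U,
$$
and the pair $(L,Q)$ is unique up to $\sym$. We always take $H$ in this form. Put $S=Q\cap\sym$, and let $U_d$ be the image of $Q$ in $U$, where $d$ is its order. For a homomorphism $\varphi\colon U_d\to\sym$, put $Q_\varphi=\{(\varphi(u),u):u\in U_d\}$, and write $\ord\varphi$ for the order of its image. By Goursat's lemma, $Q$ is one of
$$
S\times U_d,\qquad Q_\varphi\ \text{ with }\ord\varphi\in\{2,3\},\qquad\cyc3Q_\varphi\ \text{ with }\ord\varphi=2.
$$
In every case $H\to U_d$ is a composite of split surjections with abelian kernels. So the Sato--Tate groups of the $k$-twists of $F_p$ are exactly the $G_H$ with $d=[k(\zeta):k]$.

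The only constraint on $(L,Q)$ is that the image of $Q$ in $\sym$ stabilize $L$. This gives Table~\ref{table: classes}. Summing its entries, we find that for each $d$ the number of conjugacy classes of $H$ is
\begin{equation}\label{equation: classes}
12+2\delta+\frac{p-5-2\delta}6+6\varepsilon_2+4\varepsilon_3=b+6\varepsilon_2+4\varepsilon_3.
\end{equation}

\begin{lemma}\label{lemma: coincidences}
Let $H=L\rtimes Q_\varphi$ with $r=\ord\varphi\in\{2,3\}$, and let $H_1=L\rtimes U_d$. If $r=3$, assume that $9\mid d$.
\begin{enumerate}
\item[(i)] If $\varphi(U_d)$ acts trivially on $L$, then $G_H$ and $G_{H_1}$ are conjugate in $\GL(V)$.
\item[(ii)] If $r^2\mid d$, then $G_H$ and $G_{H_1}$ have the same joint coefficient measure.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\varphi$ kills the elements of order $3$, hence the stabilizer of every weight. Choose one weight $\chi$ in each $U_d$-orbit, and define $\Phi\in\GL(V)$ to act on $\tilde uV_\chi$ as $\varphi(u)$, for $u\in U_d$. Then $\Phi$ centralizes $T$, and $\Phi\tilde u\Phi^{-1}=\varphi(u)\tilde u$ for all $u\in U_d$. In case (i) it also centralizes $L$, so it conjugates $G_{H_1}$ to $G_H$.

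For (ii), we show that the cosets $T\nu\tilde u$ and $T\nu\varphi(u)\tilde u$ are conjugate for all $\nu$ and $u$. We may assume that $\varphi(u)\neq1$. Then $r^2$ divides the order of $u$, so neither $u$ nor $u\varphi(u)$ fixes a nonzero vector of $N$. The two cosets are therefore conjugate under $N$ to $T\tilde u$ and $T\varphi(u)\tilde u$, which are conjugate under $\Phi$.
\end{proof}

\begin{definition}
We call $H$ \emph{reduced} if neither part of Lemma~\ref{lemma: coincidences} applies to it.
\end{definition}

Part (i) applies when $r=2$ and $L\in\{0,L_+\}$, and when $r=3$, $9\mid d$, and $L=0$. These are $2\varepsilon_2+\varepsilon_9$ classes. Part (ii) applies in addition when $r=2$, $4\mid d$, and $L\in\{N,L_-\}$, and when $r=3$, $9\mid d$, and $L\in\{N,L_w\}$. These are $2\varepsilon_4+3\varepsilon_9$ further classes. By \eqref{equation: classes}, the number of reduced classes is
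\begin{equation}\label{equation: reduced}
b+4\varepsilon_2+4\varepsilon_3-2\varepsilon_4-4\varepsilon_9.
\end{equation}

\subsection{Coefficient measures}\label{section: measures}

We now show that there are no other coincidences between joint measures. Let $s(Q)$ be the number of elements of $Q$ listed in \eqref{equation: fixed}.

\subsubsection{\emph{\textbf{Independent coefficient measures}}}

\begin{lemma}\label{lemma: trace}
The distribution of $a_1$ on $G_H$ determines $|H|$, $|L|$, $|Q|$, and $s(Q)$.
\end{lemma}

\begin{proof}
The cosets other than $T$ are compact and do not contain the identity. So, for small $\eta>0$, the probability that $\Tr(x)>2g-\eta$ on $G_H$ is $1/|H|$ times the same probability on $T$, which is positive. This gives $|H|$. Its $p$-part is $|L|$, and the quotient is $|Q|$.

The trace vanishes on a coset whose image in $Q$ has no fixed point in $A$. We claim that on any other coset $Ty$ it is a nonzero Laurent polynomial in $t\in T$, so that it is nonzero almost everywhere. For $y=\nu$ the coefficients are the $v_\chi$. For $y=\nu\sigma$ with $\sigma$ a transposition, exactly one line $V_\alpha$ in each $V_{h_a}$ is fixed, and no other is. There are thus $p-1$ coefficients, each of absolute value $1$.

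Now let $y=\nu\sigma\tilde w$ with $\sigma$ of order $3$; the remaining cosets are the inverses of these. The fixed lines are the $V_\alpha$ with $\alpha$ in the $w$-eigenline $W$ of $\sigma$. As $\sigma$ commutes with $\sigma\tilde w$, the latter acts by the same root of unity $c_\alpha$ on $V_\alpha$, $V_{w\alpha}$, and $V_{w^2\alpha}$. Hence
\begin{equation}\label{equation: periods}
\Tr(t\nu\sigma\tilde w)=\sum_{\alpha\in(W\setminus\{0\})/\langle w\rangle}c_\alpha\bigl(\zeta^{\alpha\cdot\nu}+\zeta^{w\alpha\cdot\nu}+\zeta^{w^2\alpha\cdot\nu}\bigr)\chi_\alpha(t),
\end{equation}
where the characters are distinct and the coefficients are nonzero. This proves the claim. The probability that $a_1\neq0$ is therefore $s(Q)/|Q|$.
\end{proof}

\begin{proposition}\label{proposition: same L}
Let $H=L\rtimes Q$ and $H'=L\rtimes Q'$ be reduced. If $G_H$ and $G_{H'}$ have the same independent coefficient measures, then $H$ and $H'$ are conjugate in $\Pi$.
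\end{proposition}

\begin{proof}
By Lemma~\ref{lemma: trace}, we have $|Q|=|Q'|$ and $s(Q)=s(Q')$. The values of $s(Q)$ are as follows. If $S=1$, it is $3$ when $Q=Q_\varphi$ with $\ord\varphi=3$ (here $9\nmid d$, as $H$ is reduced), and $1$ otherwise. If $|S|=2$, it is $2$. If $S=\cyc3$, it is $1+4\varepsilon_3$. If $S=\sym$, it is $4+4\varepsilon_3$.

We first show that $|S|=|S'|$. If not, we may assume that $S=\cyc3$, $S'=1$, and $s(Q)=s(Q')=1$. Then $3\nmid d$, $d'=3d$, and $Q$ and $Q'$ act freely on $A$. If the image of $x$ in $Q$ or $Q'$ has order $r$, then $\det(1-xZ)$ is a polynomial in $Z^r$. So $a_3(x)=0$ unless $r\in\{1,3\}$, and $a_3(x)=-\Tr(x^3)/3$ if $r=3$. The cosets with $r=1$ are the same in both groups. The $2|L|$ cosets with $r=3$ are conjugate to $T\sigma^{\pm1}$ for $H$, where $\sigma$ is a $3$-cycle, and to $T\tilde w^{\pm1}$ for $H'$, where we may take $\tilde w^3=1$. Now
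\begin{align*}
9\int_{T\sigma}a_3^2&=\#\{(\alpha,\beta)\in A^2:\chi_\alpha=\chi_\beta\},\\
9\int_{T\tilde w}a_3^2&=\#\{(\alpha,\beta)\in A^2:\chi_\alpha+\chi_{w\alpha}+\chi_{w^2\alpha}=\chi_\beta+\chi_{w\beta}+\chi_{w^2\beta}\}.
\end{align*}
The second set contains the first, and it also contains $(\alpha,w\alpha)$ for $\alpha=(1,1,-2)$. So the second moments of $a_3$ differ, a contradiction.

Thus $|S|=|S'|$ and $d=d'$. If $H$ and $H'$ are not conjugate, then by Table~\ref{table: classes} we may assume that we are in one of two cases.

\emph{Case (a): $L=L_w$, $Q=Q_\varphi$, and $Q'=Q_{\varphi^{-1}}$, with $\ord\varphi=3$.} The two eigenlines of a $3$-cycle are isotropic and pair nontrivially with each other. For one of $H$ and $H'$, the line $W$ in \eqref{equation: periods} is $L$, and every coefficient has absolute value $3$ for every $\nu\in L$. For the other, every coefficient has absolute value less than $3$ when $\nu\neq0$. So the second moments of $a_1$ differ.

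\emph{Case (b): $Q=S\times U_d$ and $Q'=SQ_\varphi$, with $\ord\varphi=2$ and $S\in\{1,\cyc3\}$.} The groups $G_H$ and $G_{H'}$ share the subgroup of index $2$ above $\ker\varphi$. Let $j\leq p-1\leq g$ be the largest power of $2$ dividing $d$, and let $x$ be an element of either group outside this subgroup. The image of $x$ in $U$ has order divisible by $j$, so every cycle of $x$ on the lines $V_\alpha$ has length divisible by $j$. Hence $a_j(x)=-\Tr(x^j)/j$, and $a_j(x)=2g/j$ if and only if $x^j=-1$.

This in turn holds if and only if the image $h$ of $x$ in $\Pi$ satisfies $h^j=1$. One direction is clear, since $-1\in T$. For the other, write $x=ty$ with $t\in T$ and $y\in\Gamma\tilde u$, where $u$ has order $j$. Then $y^{j/2}$ inverts $T$, so $x^j=y^j=\tilde u^j=-1$.

For each $u$ of order $j$, the number of $h\in H$ above $u$ with $h^j=1$ is $|L|$. In $H'$ it is $|S||L|$ if $j\geq4$, and $|S||L^{\varphi(u)}|$ if $j=2$. These numbers agree only if $S=1$ and either $4\mid d$ or $\varphi(U_d)$ acts trivially on $L$. That is excluded because $H'$ is reduced. So the distributions of $a_j$ differ.
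\end{proof}

\begin{proposition}\label{proposition: independent L}
Suppose that $p\leq11$ or $p\geq p_0$. If $G_H$ and $G_{H'}$ have the same independent coefficient measures, then $L$ and $L'$ are in the same $\sym$-orbit.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemma: trace}, we may assume that $L=\F_p\nu$ and $L'=\F_p\nu'$ are lines, and we have $|Q|=|Q'|$ and $s:=s(Q)=s(Q')$. No line is stable under $\sym$, so $s\in\{1,2,3,5\}$. If $s\in\{3,5\}$, both lines are stable under $\cyc3$ and lie in the orbit of $L_w$.

Let $s\in\{1,2\}$. The nonzero elements of $L$ are conjugate under $U$. By the proof of Lemma~\ref{lemma: trace},
$$
|H|\int_{G_H}a_1^2=m(0)+(p-1)m(\nu)+(s-1)p(p-1),
$$
so $m(\nu)=m(\nu')$. The three values in Lemma~\ref{lemma: second moment} are distinct if $p>5$; if $p=5$, the first two are distinct and the third case does not occur. We may thus assume that $\nu$ and $\nu'$ both fall under the third case. For $p=7$ and $p=11$ this case is a single orbit of lines.

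Suppose that $p\geq p_0$. No transposition stabilizes $L$, so $s=1$, and $Q$ and $Q'$ act freely on $A$. Then $a_5(x)=0$ unless the image of $x$ in $Q$ or $Q'$ has order $1$ or $5$. The groups $Q$ and $Q'$ have the same elements of order $5$. These have the form $(1,u)$, and all cosets above them are conjugate to $T\tilde u$. Hence $a_5$ has the same distribution on $T\nu$ and on $T\nu'$, and Proposition~\ref{proposition: fifth} applies.
\end{proof}

\subsubsection{\emph{\textbf{Joint coefficient measures}}}

With the joint measure at our disposal, $L$ can be recovered for every $p$. Divide the multiset of eigenvalues of a unitary matrix into \emph{packets}, two eigenvalues being in the same packet when their ratio is a root of unity.

\begin{proposition}\label{proposition: joint L}
The joint coefficient measure of $G_H$ determines the set $\bigcup_{\sigma\in\sym}\sigma L$, and hence the $\sym$-orbit of $L$.
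\end{proposition}

\begin{proof}
Let $x\in G_H$ have image $u\neq1$ in $U$. Some power of $x$ lies in $T$. Since this power commutes with $x$, it is scalar on the sum of the weight spaces in any $\langle u\rangle$-orbit. Each such sum has dimension at least $6$, so $x$ has no packet of size $3$.

Now let $x=t\nu\sigma$ with $t\in T$ and $\nu\sigma\in\Gamma$. For almost all $t$, the packets of $x$ are its spectra on the weight spaces, and those of size $3$ are its spectra on the $V_{h_a}$. If $\sigma\neq1$, each of these contains two eigenvalues whose ratio has the same order as $\sigma$. If $\sigma=1$, the spectrum on $V_{h_a}$ is proportional to $\{\zeta^{-3a\nu_1},\zeta^{-3a\nu_2},\zeta^{-3a\nu_3}\}$.

As $3$ is invertible, an element $\mu\in N$ is determined up to permutation by the multiset $\{\zeta^{\mu_1},\zeta^{\mu_2},\zeta^{\mu_3}\}$ taken up to scalars. So a nonzero $\mu$ lies in $\bigcup\sigma L$ if and only if a packet proportional to this multiset occurs with positive probability.
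\end{proof}

\subsection{Sato--Tate groups}\label{section: groups}

It remains to decide which of the groups in Lemma~\ref{lemma: coincidences}(ii) are conjugate.

\begin{proposition}\label{proposition: groups}
Let $L\in\{N,L_-,L_w\}$. Let $H=L\rtimes Q_\varphi$ and $H'=L\rtimes Q_{\varphi'}$ be subgroups with the same $d$ that are not conjugate in $\Pi$, and suppose that $(\ord\varphi)^2$ and $(\ord\varphi')^2$ divide $d$. Here $\varphi$ or $\varphi'$ may be trivial. Then $G_H$ and $G_{H'}$ are conjugate in $\GL(V)$ if and only if $p=5$ and $L=L_-$.
\end{proposition}

\begin{proof}
A matrix conjugating $G_H$ to $G_{H'}$ normalizes $T$. It induces an isomorphism $H\to H'$, which preserves the normal Sylow $p$-subgroup $L$. If $L=N$, the image of $H$ in $\PGL(N)$ has order $\ord\varphi$. So $\ord\varphi=\ord\varphi'$, and $H$ is conjugate to $H'$, contrary to hypothesis.

Let $L$ be a line and $p\neq5$. Then $p\geq13$, since $4$ or $9$ divides $d$. By Lemma~\ref{lemma: rigidity}, the matrix acts on $X$ as an element of $U$. The group $U$ is abelian and acts faithfully on $X$, so the isomorphism $H\to H'$ respects the projections to $U$. Comparing the actions on $L$, we find that $u\varphi(u)$ and $u\varphi'(u)$ act by the same scalar for every $u\in U_d$. The stabilizers of $L_-$ and $L_w$ in $\sym$ act faithfully on these lines. So $\varphi=\varphi'$, again a contradiction.

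Finally, let $p=5$ and $L=L_-$, so that $d=4$. Take $\gamma$ above $2\in U$. The two groups are generated by $T\times L$ together with $\gamma$ and with $\gamma'=(\tau\gamma)^{-1}$, respectively. Both $\gamma$ and $\gamma'$ have order $4$ modulo $T\times L$, have fourth power $-1$, and act on $L$ as multiplication by $2$. The weights are $\pm h_1$ and $\pm h_2$, so $h_a\mapsto h_{1/a}$ defines an automorphism $\theta$ of $T$. It fixes $-1$ and carries the action of $\gamma$ to that of $\gamma'$. Hence
$$
t\mapsto\theta(t),\qquad\nu\mapsto\nu,\qquad\gamma\mapsto\gamma'
$$
defines an isomorphism between the two groups. In both, the trace vanishes outside $T\times L$. For $\nu=(c,-c,0)$ we have $\Tr(t\nu)=\sum_ah_a(t)(1+\zeta^{3ac}+\zeta^{-3ac})$, which is unchanged by $\theta$ because $1/a=\pm a$ in $\F_5$. So the isomorphism preserves traces, and it is induced by an element of $\GL(V)$.
\end{proof}

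\begin{proof}[Proof of Theorem~\ref{theorem: main}]
By \S\ref{section: twists}, the groups of the $k$-twists are the $G_H$ with $d=[k(\zeta):k]$, and every divisor of $p-1$ occurs as $d$ for some $k$. By Lemma~\ref{lemma: coincidences}, each $G_H$ has the same joint measure as the group attached to a reduced subgroup with the same $d$. By Propositions~\ref{proposition: joint L} and~\ref{proposition: same L}, reduced subgroups that are not conjugate give different joint measures. Together with \eqref{equation: reduced}, this proves (ii) and (iii). Part (iv) follows in the same way from Propositions~\ref{proposition: independent L} and~\ref{proposition: same L}.

For (i), discard from \eqref{equation: classes} the $2\varepsilon_2+\varepsilon_9$ classes covered by Lemma~\ref{lemma: coincidences}(i). If two of the remaining classes give conjugate groups, then they give the same joint measure, so they are as in Proposition~\ref{proposition: groups}. By that proposition there is one such pair if $(p,d)=(5,4)$, and none otherwise.
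\end{proof}

\begin{example}\label{example: quintics}
Consider the plane quintics over $\Q$ given by
$$
x^5+2y^5+3z^5=0\qquad\text{and}\qquad(4+\sqrt5)(x+\sqrt5y)^5+(4-\sqrt5)(x-\sqrt5y)^5+z^5=0.
$$
The pairs $2,3$ and $4\pm\sqrt5$ are each independent modulo fifth powers in $\Q(\zeta_5)$, as their valuations show. So the two curves correspond to $N\rtimes U$ and $N\rtimes Q_\varphi$, where $\varphi$ cuts out $\Q(\sqrt5)$. Their normalized Euler factors have the same limiting distribution, but their component groups, both of order $100$, are not isomorphic.
\end{example}

\subsection{Klein curves}\label{section: Klein}

We may take $K_p=F_p/L_w$. For $p>7$ its geometric automorphism group has order $3p$ \cite{KS05}, so it is $(N/L_w)\rtimes\cyc3$. The Sato--Tate group of $K_p$ itself is computed in \cite{FGL16}.

\begin{proof}[Proof of Theorem~\ref{theorem: Klein}]
The line $L_w$ is its own orthogonal complement, so the complexified Tate module of $K_p$ is $V'=\bigoplus_{\alpha\in L_w\setminus\{0\}}V_\alpha$. Let $T'$ and $\Omega$ be the images in $\GL(V')$ of $T$ and of $(N\rtimes\cyc3)\cdot\ST(F_p)$. The proofs of Lemma~\ref{lemma: torus} and Proposition~\ref{proposition: twists} apply to $V'$. In particular, the Sato--Tate group of any twist of $K_p$ lies between $T'$ and $\Omega$.

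The weights of $V'$ are the $e_a+e_{wa}+e_{w^2a}$. Taken up to sign, they are linearly independent. So $T'$ consists of all symplectic maps that act on each weight space by a scalar of absolute value $1$. Let $\sigma$ be the $3$-cycle that acts on $L_w$ as $w$. We saw in the proof of Lemma~\ref{lemma: trace} that $\sigma\tilde w$ acts on each weight space of $V'$ by a root of unity. Its image therefore lies in $T'$, and the map $(N/L_w)\rtimes U\to\Omega/T'$ is surjective. It is also injective: if $\nu\tilde u$ maps into $T'$, then $u=1$ and $\alpha\cdot\nu=w\alpha\cdot\nu$ for all $\alpha\in L_w$, so $\nu\in L_w$.

Thus $\Omega/T'\simeq\F_p\rtimes U$. Up to conjugacy, its subgroups are $U_d$ and $\F_p\rtimes U_d$ for $d\mid p-1$. As in Proposition~\ref{proposition: twists}, both arise from twists over $\Q(\zeta)^{U_d}$. These $2\sigma_0(p-1)$ subgroups have distinct orders, and the first paragraph of the proof of Lemma~\ref{lemma: trace} recovers the order from the distribution of $a_1$.
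\end{proof}

\subsection{Composite degrees}\label{section: composite}

We return to an arbitrary $n\geq5$ prime to $6$.

\begin{proof}[Proof of Theorem~\ref{theorem: composite}]
(i) Every subgroup of $\Gamma$ is conjugate to some $H=L\rtimes S$ with $L\subseteq N$ and $S\subseteq\sym$. By Proposition~\ref{proposition: twists}, the Sato--Tate groups of the $k$-twists are exactly the corresponding $G_H$. We show that the joint measure of $G_H$ determines $(L,S)$ up to $\sym$.

As in Lemma~\ref{lemma: trace}, it determines $|H|$, hence $|L|$ and $|S|$. The last two paragraphs of the proof of Proposition~\ref{proposition: joint L} apply unchanged, so it also determines $\bigcup\sigma L$. Write $L\simeq\Z/r\Z\times\Z/r'\Z$ with $r'\mid r$. Then $r$ is the largest order of an element of $\bigcup\sigma L$, and $r'=|L|/r$. Moreover, $L=\langle\nu\rangle+N[r']$ for every $\nu\in L$ of order $r$. So $L$ is determined up to $\sym$, which suffices unless $|S|=2$.

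Let $S=\langle\tau\rangle$. Then $L=L^+\oplus L^-$, where $L^\pm$ are subgroups of the two eigenspaces of $\tau$ in $N$, which are cyclic. It is therefore enough to determine $|L^+|$. Consider the packets of size $3$ that contain two opposite eigenvalues. Almost surely they come from the elements $t\nu\tau$, and their squares are the spectra of $t^2(\nu+\tau\nu)$ on the $V_{h_a}$. As before, we recover from them the set $\bigcup\sigma L^+$, and hence $|L^+|$.

It remains to count the pairs $(L,S)$ up to $\sym$. The numbers of subgroups of $N$ stable under $1$, $\langle\tau\rangle$, $\cyc3$, and $\sym$ are $c_1(n)$, $\sigma_0(n)^2$, $c_3(n)$, and $\sigma_0(n)$. For the last two, note that $N\simeq\Z[\zeta_3]/(n)$ as a $\cyc3$-module, and that the $\sym$-stable subgroups are the $N[r]$ with $r\mid n$. By Burnside's lemma, the numbers of classes with $|S|=1,2,3,6$ are
$$
\frac{c_1(n)+3\sigma_0(n)^2+2c_3(n)}6,\qquad\sigma_0(n)^2,\qquad\frac{c_3(n)+\sigma_0(n)}2,\qquad\sigma_0(n).
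$$
Their sum is the stated number.

(ii) Write $n=p^en'$ with $p\nmid n'$. Choose $u\in U$ with $u^2\equiv-1\pmod{p^e}$ and $u\equiv-1\pmod{n'}$. This element has order $4$ and fixes no weight. Indeed, if $u\alpha$ is a permutation of $\alpha$, then $u^2\alpha=u^6\alpha=\alpha$. So $\alpha\equiv0\pmod{p^e}$ and $u\alpha=-\alpha$, whereas $\chi_{-\alpha}\neq\chi_\alpha$. Hence all orbits of $u$ on the weights have even length.

Lift $u$ to an element $\theta\in\Gal(k_n/\Q)$ of $2$-power order, and lift $\theta$ to $y\in\ST(F_n)$. By Proposition~\ref{proposition: twists}, the groups
$$
H=N[p]\rtimes\langle\theta\rangle\qquad\text{and}\qquad H'=N[p]\rtimes\langle\tau\theta\rangle
$$
arise from twists over the fixed field of $\theta$. They are not isomorphic, since only the first acts by scalars on its Sylow $p$-subgroup.

Let $\Phi\in\GL(V)$ act alternately as $1$ and as $\tau$ on the weight spaces along each orbit of $u$. It centralizes $T$ and conjugates $y$ to $\tau y$. Let $\nu\in N[p]$. For even $i$, the cosets $T\nu y^i$ and $T\nu(\tau y)^i$ are equal. For odd $i$, neither $u^i$ nor $u^i\tau$ fixes a nonzero vector of $N[p]$. The two cosets are then conjugate to $Ty^i$ and $T(\tau y)^i$, which are conjugate under $\Phi$. So $G_H$ and $G_{H'}$ have the same joint coefficient measure.
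\end{proof}

\section{Tables}\label{section: tables}

Table~\ref{table: classes} counts the conjugacy classes of subgroups $L\rtimes Q\subseteq\Pi$ with a given $d$, for $n=p$ prime. Each of its last four columns gives the number of classes of that shape for one $\sym$-orbit of $L$. Table~\ref{table: totals} evaluates Theorem~\ref{theorem: main} for small $p$. A dash marks a number that we have not determined.

\begin{table}[htb]
\caption{Conjugacy classes of subgroups of $\Pi$ with image $U_d$ in $U$.}\label{table: classes}
\begin{tabular}{lcccccc}
\toprule
$L$&Orbits&Stabilizer&$S\times U_d$&$Q_\varphi$, $\ord\varphi=2$&$\cyc3Q_\varphi$&$Q_\varphi$, $\ord\varphi=3$\\
\midrule
$0$&$1$&$\sym$&$4$&$\varepsilon_2$&$\varepsilon_2$&$\varepsilon_3$\\
$N$&$1$&$\sym$&$4$&$\varepsilon_2$&$\varepsilon_2$&$\varepsilon_3$\\
$L_+$&$1$&$\langle\tau\rangle$&$2$&$\varepsilon_2$&$0$&$0$\\
$L_-$&$1$&$\langle\tau\rangle$&$2$&$\varepsilon_2$&$0$&$0$\\
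$L_w$&$\delta$&$\cyc3$&$2$&$0$&$0$&$2\varepsilon_3$\\
general line&$(p-5-2\delta)/6$&$1$&$1$&$0$&$0$&$0$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[htb]
\caption{Sato--Tate groups and coefficient measures of twists of $F_p$.}\label{table: totals}
\begin{tabular}{llrrrrrrr}
\toprule
&$p$&$5$&$7$&$11$&$13$&$17$&$19$&$23$\\
\midrule
All number fields&groups&$43$&$72$&$60$&$118$&$86$&$122$&$68$\\
&joint measures&$42$&$72$&$60$&$114$&$80$&$116$&$68$\\
&independent measures&$42$&$72$&$60$&--&--&--&--\\
\midrule
Over $\Q$&groups&$15$&$22$&$17$&$23$&$18$&$23$&$19$\\
&joint measures&$14$&$22$&$17$&$21$&$16$&$20$&$19$\\
&independent measures&$14$&$22$&$17$&--&--&--&--\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
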